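\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title{A short proof of existence of weak solutions for the\\ porous medium equation with a divergence type of drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hwang, Kang and Kim constructed nonnegative $L^q$-weak solutions of the porous medium equation with a drift in a scaling invariant class, together with energy, moment and speed estimates. We give a short proof of this theorem. One argument covers general drifts, divergence-free drifts and drifts with integrable gradient, for $q=1$ and $q>1$ alike. It rests on a convex functional which behaves like $\rho^m$ at low density and like $\rho^q$ at high density, and it uses neither a splitting scheme nor the regularity theory of degenerate equations. The proof also treats the strictly sub-scaling classes. There one of the stated estimates turns out to need an additional condition on the exponents, and an example shows that our condition is sharp.
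\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{PME}
\partial_t\rho=\nabla\cdot(\nabla\rho^m-V\rho)\quad\text{in } Q_T:=\R^d\times(0,T),\qquad \rho(\cdot,0)=\rho_0,
\end{equation}
where $m>1$, $d\ge2$, $0<T<\infty$, the datum $\rho_0$ is a probability density, and $V$ is a given vector field. For $V=0$ see the monograph \cite{Vaz}. Smooth potential drifts were studied in \cite{BH}, and boundedness and continuity of solutions with drifts in Lebesgue spaces in \cite{KZ,HZ}.

For $\rho_0\in L^q$, the natural assumptions on $V$ come from scaling. Put $\kappa:=d(m-1)/q$. The substitution
\[
\rho\mapsto\tau^{d/q}\rho(\tau x,\tau^{2+\kappa}t),\qquad V\mapsto\tau^{1+\kappa}V(\tau x,\tau^{2+\kappa}t)
\]
preserves the equation and the $L^q$-norm of $\rho$. Write $L^{q_1,q_2}:=L^{q_2}(0,T;L^{q_1}(\R^d))$, with norm $\|\cdot\|_{q_1,q_2}$, and
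\[
\sigma(q_1,q_2):=\frac d{q_1}+\frac{2+\kappa}{q_2}.
\]
Hwang, Kang and Kim \cite{HKK} introduced the following classes.

\begin{defn}\label{D:classes}
We write $V\in\frS_{m,q}^{(q_1,q_2)}$ if $V\in L^{q_1,q_2}$ and $\sigma(q_1,q_2)\le1+\kappa$. We write $V\in\tilde\frS_{m,q}^{(\tilde q_1,\tilde q_2)}$ if $\nabla V\in L^{\tilde q_1,\tilde q_2}$, $\sigma(\tilde q_1,\tilde q_2)\le2+\kappa$, $1<\tilde q_1<d$, and $V\in L^{q_1,\tilde q_2}$ for $1/q_1=1/\tilde q_1-1/d$. These are the \emph{sub-scaling classes}. A class is \emph{scaling invariant} if the inequality for $\sigma$ is an equality.
\end{defn}

The last two requirements for $\tilde\frS$ give $\|V\|_{q_1,\tilde q_2}\le C\|\nabla V\|_{\tilde q_1,\tilde q_2}$. They are used in \cite[Remark 1.2(ii)]{HKK} and are part of the definition in \cite{HKK2}. Without them $\nabla V$ does not control $V$.

The main result of \cite{HKK}, stated there as nine theorems, is that \eqref{PME} has an $L^q$-weak solution for such drifts, and that this solution is a H\"older continuous curve in a Wasserstein space if $\rho_0$ has a finite moment. The proof alternates the porous medium flow with transport along $V$. It needs estimates for flow maps, an error analysis of the scheme, and H\"older continuity of the porous medium flow up to $t=0$. The limit is taken by applying the Aubin--Lions lemma to $\rho^q$, with separate arguments for several ranges of $m$ and $q$. The sequels on bounded domains \cite{HKK2} and on fast diffusion \cite{HKK3} also use the splitting scheme. They improve the compactness argument, and allow $\nabla\cdot V\ge0$ and supercritical divergence-free drifts, respectively. Measure data are treated in \cite{HKKP}.

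Our proof has three steps.
\begin{enumerate}
\item We approximate \eqref{PME} by a uniformly parabolic equation with smooth coefficients.
\item We estimate the velocity $\nabla\rho^m/\rho$ in $L^2$ with the weight $\rho$ on $\{\rho\le1\}$ and the weight $\rho^{q-m+1}$ on $\{\rho>1\}$. On the first set the mass controls the drift term. The second set has measure at most one, and there the drift term is sublinear in the energy. The speed estimate then follows from a pointwise inequality.
\item The speed estimate bounds $\nabla\rho^m$ in $L^1$. Since $|s-s'|^m\le|s^m-s'^m|$, this gives compactness in $L^m_{\rm loc}$ for all $m$ and $q$ at once.
\end{enumerate}

Several ingredients are not new. The first step is the classical regularization \cite{Vaz}; for equations with drift compare \cite{BH,KZ}. The interpolation and the moment computation are adapted from \cite{HKK}. Separating low and high levels of the solution is common for noncoercive drifts \cite{BOP}. The third step is an elementary instance of the nonlinear compactness lemmas going back to Dubinski\u\i; see \cite{CJL,Mou}. What we add is the choice of weight, and the observation that it yields the whole theorem in this way.

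The proofs in \cite{HKK} are written for scaling invariant classes, and the strictly sub-scaling case is described as simpler. On $\R^d$ that case contains a real obstruction, caused by large regions of low density. We prove the theorem for strictly sub-scaling drifts too, with a correction which we show to be necessary. Table~\ref{Tab} locates the results of \cite{HKK}, and Remark~\ref{R:scope} lists the differences. The uniqueness theorem and the Keller--Segel application of \cite{HKK} are separate results, which we do not revisit.

\begin{table}[ht]
\centering
\caption{Guide to the existence theorems of \cite{HKK}.}\label{Tab}
\smallskip
\begin{tabular}{|c||c|c|}\hline
Drift & Theorems of \cite{HKK} & In this paper\\ \hline\hline
$V\in\frS_{m,q}^{(q_1,q_2)}$ & 2.3, 2.7, 2.9 & Corollary \ref{C:HKK}(a)\\ \hline
$V\in\frS_{m,q}^{(q_1,q_2)}$, $\nabla\cdot V=0$ & 2.4, 2.11, 2.13 & Corollary \ref{C:HKK}(b)\\ \hline
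$V\in\tilde\frS_{m,q}^{(\tilde q_1,\tilde q_2)}$ & 2.5, 2.15, 2.16 & Corollary \ref{C:HKK}(c)\\ \hline
\end{tabular}
\end{table}

Section~\ref{S:main} contains the statements and Section~\ref{S:prelim} the tools. Section~\ref{S:apriori} proves the estimates for regular solutions, Section~\ref{S:regular} constructs these solutions, and Section~\ref{S:weak} passes to the limit. The counterexample, which the existence proof does not use, is in Appendix~\ref{S:example}.

\section{Main results}\label{S:main}

We fix $m>1$ and $q\ge1$ and use the following notation.
\begin{itemize}
\item $\calP$ is the set of probability measures on $\R^d$; densities are identified with measures. We put $\jx=(1+|x|^2)^{1/2}$ and $M_p(\rho)=\int\rho\jx^p$. The set $\calP_p=\{\rho\in\calP: M_p(\rho)<\infty\}$ carries the Wasserstein distance $W_p$.
\item $E(s)=s^q$ if $q>1$, and $E(s)=s\log(1+s)$ if $q=1$.
\item The exponents $\beta$, $\nu$ and $\lambda_q$ are
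\[
\beta=\frac{m+q-1}2,\qquad \nu=\frac{d-2}{d(m+q-1)},\qquad \lambda_q=\min\Big\{2,\,1+\frac{d(q-1)+q}{d(m-1)+q}\Big\}.
\]
Thus $\lambda_q=2$ exactly when $q\ge m$, and
\begin{equation}\label{identity}
\frac dq-d\nu=\frac{2+\kappa}{2\beta}.
\end{equation}
\item The symbol $\preceq$ means $\le$ if $d>2$, and $<$ if $d=2$.
\item Unlabelled integrals $\int$ and $\iint$ are over $\R^d$ and $Q_T$. Constants may depend on $d$, $T$ and all exponents. The quotient $\nabla\rho^m/\rho$ is zero where $\rho=0$.
\end{itemize}

\begin{defn}\label{D:weak}
A \emph{weak solution} of \eqref{PME} is a nonnegative $\rho\in L^\infty(0,T;L^1\cap L^q)\cap L^m(Q_T)$ such that $\rho V\in L^1(Q_T)$ and
\begin{equation}\label{weak}
\iint\big(\rho\,\partial_t\varphi+\rho^m\Delta\varphi+\rho V\cdot\nabla\varphi\big)=-\int\rho_0\,\varphi(\cdot,0)\qquad\text{for all }\varphi\in C_c^\infty(\R^d\times[0,T)).
\end{equation}
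If also $\nabla\rho^\beta\in L^2(Q_T)$, then $\rho$ is an \emph{$L^q$-weak solution}, as in \cite[Definition 2.1]{HKK}.
\end{defn}

All our hypotheses on exponents are instances of one condition. It says that the energy controls $\iint_{\{\rho>1\}}|W|^a\rho^b$ for $W\in L^{q_1,q_2}$.

\begin{defn}\label{D:adm}
Let $a\ge1$ and $b\ge0$. A pair $(q_1,q_2)\in[1,\infty]^2$ is \emph{$(a,b)$-admissible} if
\begin{equation}\label{adm}
q_2\ge a,\qquad \frac a{q_1}+b\nu\preceq1,\qquad a\,\sigma(q_1,q_2)+\frac{bd}q\le d+2+\kappa .
\end{equation}
\end{defn}

\subsection{Existence results}

\begin{theorem}\label{T:main}
Let $1<p\le\lambda_q$, let $\rho_0\in\calP$ satisfy $\int E(\rho_0)<\infty$, and let $V\in L^{q_1,q_2}$. Assume one of the following.
\begin{itemize}
\item[\rm(A)] The pair $(q_1,q_2)$ is $(2,(q-m+1)_+)$-admissible.
\item[\rm(B)] The pair $(q_1,q_2)$ is $(p,1)$-admissible, and $\nabla\cdot V\ge-g$ in distributions. Here either $g=0$, or $0\le g\in L^{\tilde q_1,\tilde q_2}$ for a $(1,q)$-admissible pair with $\tilde q_1<\infty$.
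\end{itemize}
Then \eqref{PME} has a weak solution $\rho:[0,T]\to\calP$ which is narrowly continuous, satisfies $\rho(0)=\rho_0$, and has the following properties.
\begin{itemize}
\item[\rm(i)] The energy and the speed are bounded:
\begin{equation}\label{energy}
\sup_{0\le t\le T}\int E(\rho)+\iint\Big\{|\nabla(\rho^\beta-1)_+|^2+\Big(\Big|\frac{\nabla\rho^m}\rho\Big|^p+|V|^p\Big)\rho\Big\}\le C.
\end{equation}
\item[\rm(ii)] If $\rho_0\in\calP_p$, then
\begin{equation}\label{moment}
\sup_{0\le t\le T}\int\rho\big(\jx^p+|\log\rho|\big)\le C,
\end{equation}
and $\rho\in AC(0,T;\calP_p)$ with $W_p(\rho(s),\rho(t))\le C|t-s|^{(p-1)/p}$.
\item[\rm(iii)] Suppose that $\rho_0\in\calP_p$ if $q=1$. In case {\rm(A)}, suppose also that
\begin{equation}\label{L}
\frac2{q_1}\ge m-q,\qquad\text{or}\qquad\rho_0\in\calP_p\ \text{ and }\ (q-m+1)\Big(1+\frac pd\Big)>1-\frac2{q_1}.
\end{equation}
Then $\rho$ is an $L^q$-weak solution, and
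\begin{equation}\label{full}
\iint|\nabla\rho^\beta|^2\le C.
\end{equation}
\end{itemize}
The constants depend on the data only through upper bounds for $\int E(\rho_0)$, $\|V\|_{q_1,q_2}$, $\|g\|_{\tilde q_1,\tilde q_2}$ and, where $\rho_0\in\calP_p$ is used, $M_p(\rho_0)$. In case {\rm(B)} with $q>1$, the bounds for $\int\rho^q$ and $\iint|\nabla\rho^\beta|^2$ do not involve $\|V\|_{q_1,q_2}$.
\end{theorem}

In terms of Definition~\ref{D:classes} this reads as follows.

\begin{cor}\label{C:HKK}
Let $1<p\le\lambda_q$ and let $\rho_0\in\calP$ satisfy $\int E(\rho_0)<\infty$, with $\rho_0\in\calP_p$ if $q=1$. In each case below, \eqref{PME} has an $L^q$-weak solution satisfying \eqref{energy}, \eqref{full} and Theorem~\ref{T:main}{\rm(ii)}.
\begin{itemize}
\item[\rm(a)] $q\ge m-1$, $V\in\frS_{m,q}^{(q_1,q_2)}$, $2\le q_2\preceq\frac{m+q-1}{m-1}$, and \eqref{L} holds. Condition \eqref{L} is automatic if the class is scaling invariant, and also if $q\ge m$.
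\item[\rm(b)] $\nabla\cdot V=0$, $V\in\frS_{m,q}^{(q_1,q_2)}$, $p\le q_2$ and $p/q_1\preceq1-\nu$.
\item[\rm(c)] $V\in\tilde\frS_{m,q}^{(\tilde q_1,\tilde q_2)}$ and $p\le\tilde q_2\preceq\frac{m+q-1}{m-1}$.
\end{itemize}
\end{cor}

\subsection{Necessity of the low-density condition}

In the next statement, $p=0$ corresponds to making no moment assumption.

\begin{theorem}\label{T:sharp}
Let $p\ge0$ and $2\le q_1\le\infty$ satisfy
\begin{equation}\label{notL}
\frac2{q_1}<m-q\qquad\text{and}\qquad(q-m+1)\Big(1+\frac pd\Big)\le1-\frac2{q_1}.
\end{equation}
Then there are data $\rho_{0,N}\in\calP$ and time-independent drifts $V_N\in C_c^\infty(\R^d;\R^d)$, with $\|\rho_{0,N}\|_\infty$, $M_p(\rho_{0,N})$ and $\|V_N\|_{q_1}$ bounded, such that \eqref{PME} has exactly one weak solution $\rho_N$, and $\iint|\nabla\rho_N^\beta|^2\to\infty$ as $N\to\infty$.
\end{theorem}

\begin{remark}\label{R:scope}
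We compare these results with the statements of \cite{HKK}; the exponent ranges are checked in Section~\ref{SS:cor}.
\begin{itemize}
\item[(i)] The conclusions of \cite{HKK} for $p>\lambda_q$ are those for $p=\lambda_q$. For $q=1$, its constants depend on $\int\rho_0(\log\rho_0+\jx^p)$. This quantity controls $\int E(\rho_0)+M_p(\rho_0)$, because $s|\log s|\le\frac12s\jx^p+Ce^{-\jx^p/4}$ for $0<s\le1$.

\item[(ii)] Theorems 2.3, 2.7 and 2.9 of \cite{HKK} are recovered in full for all scaling invariant classes, and for all sub-scaling classes if $q\ge m$. For strictly sub-scaling classes with $q<m$, we obtain every estimate except \eqref{full} unconditionally, and \eqref{full} under \eqref{L}. These theorems are stated without \eqref{L}, and in that generality they are false. For $d\ge3$ and $q_2=2$, Theorem~\ref{T:sharp} contradicts the first when $(m,q)=(2,1)$ and $q_1>2$, and the other two when $(m,q)=(3,2)$ and $2<q_1\le3$. For $p\le\lambda_q$, condition \eqref{L} is exactly what is needed. We do not decide whether a moment of order greater than $\lambda_q$ allows it to be relaxed.

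\item[(iii)] The other six theorems are recovered in full, except that Theorem 2.16(i) of \cite{HKK} omits the restriction $p\le\tilde q_2$. This restriction is necessary. If $p>\tilde q_2$, take $V=\alpha(t)W(x)$ with $W\in C_c^\infty$, $\int|W|^p\rho_0>0$, and $\alpha\in L^{\tilde q_2}$ not in $L^p$ near $t=0$. Then $\iint|V|^p\rho=\infty$ for every narrowly continuous curve starting at $\rho_0$.

\item[(iv)] The case $1<q<m-1$ is left open in \cite{HKK}. There (A) just says $q_2\ge2$ and $2\preceq q_1$, so a weak solution with properties (i) and (ii) exists. By Theorem~\ref{T:sharp}, estimate \eqref{full} fails for every $q_1\ge2$.
\end{itemize}
\end{remark}

\section{Preliminaries}\label{S:Preliminaries}\label{S:prelim}

\subsection{Technical lemmas}

We use the Gagliardo--Nirenberg inequality \cite[Theorem I.2.1]{DB}. For a compactly supported Lipschitz function $f$ and $0<s_0<s<\infty$,
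\begin{equation}\label{GN}
\|f\|_s\le C\|f\|_{s_0}^{1-\theta}\|\nabla f\|_2^\theta\qquad\text{if}\quad\frac1s=\frac{1-\theta}{s_0}+\theta\Big(\frac12-\frac1d\Big),\quad0<\theta\le1.
\end{equation}
Exponents below $1$ are reached from the usual statement by H\"older's inequality.

In the next two lemmas, $\rho(t)$ is a probability density for each $t\in[0,T]$. In particular, $|\{\rho(t)>1\}|\le1$.

\begin{lemma}[High densities]\label{L:high}
Let each $\rho(t)$ be Lipschitz and tend to zero at infinity. Let $X\ge1$ bound both $\sup_t\int_{\{\rho>1\}}\rho^q$ and $\iint|\nabla(\rho^\beta-1)_+|^2$. If $(q_1,q_2)$ is $(a,b)$-admissible, then
\[
\iint_{\{\rho>1\}}|W|^a\rho^b\le C\|W\|_{q_1,q_2}^aX^\gamma\qquad\text{for some }0\le\gamma\le b/q.
\]
If $b=q$ and $q_1<\infty$, then $\gamma<1$.
\end{lemma}

\begin{proof}
For $b=0$ this is H\"older's inequality. Let $b>0$ and define $r$ by $b/r=1-a/q_1$. By \eqref{adm}, $r<\infty$ and $1/r\ge\nu$. Put $f=(\rho^\beta-1)_+$ and $D(t)=\int|\nabla f|^2$. Set $\theta=0$ if $r\le q$, and otherwise define $\theta\in(0,1]$ by $1/r=(1-\theta)/q+\theta\nu$. Then
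\[
\|\rho(t)\|_{L^r(\{\rho>1\})}\le CX^{(1-\theta)/q}(1+D(t))^{\theta/(2\beta)}.
\]
For $\theta=0$ this follows from $|\{\rho>1\}|\le1$. For $\theta>0$ it follows from the same fact and \eqref{GN} with $s=r/\beta$ and $s_0=q/\beta$, since $\beta\nu=\frac12-\frac1d$. Hence
\[
\int_{\{\rho>1\}}|W|^a\rho^b\le C\|W(t)\|_{q_1}^aX^{b(1-\theta)/q}(1+D(t))^{b\theta/(2\beta)}.
\]
We may apply H\"older's inequality in time, because $\frac a{q_2}+\frac{b\theta}{2\beta}\le1$. Indeed, for $\theta=0$ this is $q_2\ge a$, and for $\theta>0$ we get from \eqref{identity} and \eqref{adm} that
\[
(2+\kappa)\frac{b\theta}{2\beta}=bd\Big(\frac1q-\frac1r\Big)=\frac{bd}q-d+\frac{ad}{q_1}\le(2+\kappa)\Big(1-\frac a{q_2}\Big).
\]
This proves the estimate with $\gamma=b(1-\theta)/q+b\theta/(2\beta)$. As $2\beta>q$, we have $\gamma\le b/q$, strictly if $\theta>0$. If $b=q$ and $q_1<\infty$, then $r>q$, so $\theta>0$.
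\end{proof}

\begin{lemma}[Low densities]\label{L:low}
Let $q_1,q_2\ge a$. If $b\ge1-a/q_1$, then
\[
\iint_{\{\rho\le1\}}|W|^a\rho^b\le C\|W\|_{q_1,q_2}^a.
\]
The same holds if $b(1+p/d)>1-a/q_1$, with $C$ depending on $\sup_tM_p(\rho(t))$. Moreover,
\begin{equation}\label{logbound}
\int\rho|\log\rho|\le C\Big(\int E(\rho)+M_p(\rho)\Big).
\end{equation}
\end{lemma}

\begin{proof}
If $q_1=a$, use $\rho^b\le1$. Otherwise H\"older's inequality reduces the first two claims to a bound for $\int_{\{\rho\le1\}}\rho^r$, where $b/r=1-a/q_1$. This integral is at most $1$ if $r\ge1$. If $\frac d{d+p}<r<1$, it is at most $M_p(\rho)+C$, because
\[
\rho^r\le\rho\jx^p+\jx^{-pr/(1-r)}.
\]
This also gives \eqref{logbound}, since $s|\log s|$ is at most $Cs^r$ for $s\le1$ and at most $CE(s)$ for $s\ge1$.
\end{proof}

\subsection{Wasserstein space}

\begin{lemma}[{\cite[Lemma 8.1.2 and Theorem 8.3.1]{AGS}}]\label{L:AGS}
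Let $p>1$ and $\rho(t)\in\calP$ for a.e.\ $t$. Suppose that $\partial_t\rho+\nabla\cdot(w\rho)=0$ in $\mathcal D'(Q_T)$ and $\iint|w|^p\rho<\infty$. Then $\rho$ has a narrowly continuous representative $[0,T]\to\calP$. If this curve takes values in $\calP_p$, it belongs to $AC(0,T;\calP_p)$, and $W_p(\rho(s),\rho(t))\le\int_s^t\|w(\tau)\|_{L^p(\rho(\tau))}\,d\tau$ for $s\le t$.
\end{lemma}

\section{A priori estimates}\label{S:apriori}

\begin{defn}\label{D:regular}
Let $0<\varepsilon\le1$ and $\phi(s)=(s+\varepsilon)^m-\varepsilon^m$. Let $\rho_0\in C_c^\infty\cap\calP$, and let $V$ be smooth and bounded with all its derivatives. A \emph{regular solution} is a classical solution of
\begin{equation}\label{reg}
\partial_t\rho=\Delta\phi(\rho)-\nabla\cdot(V\rho),\qquad\rho(\cdot,0)=\rho_0,
\end{equation}
such that $\partial_t\rho$, $\nabla\rho$ and $\nabla^2\rho$ are bounded, and $0<\rho\le Ke^{-\jx}$ in $Q_T$ for some $K$.
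\end{defn}

Throughout this section $\rho$ is a regular solution and $v:=\nabla\rho^m/\rho=m\rho^{m-2}\nabla\rho$. We have $\phi(s)\le C(s+s^m)$ and $\phi'(s)\ge ms^{m-1}$. By the decay of $\rho$, a cut-off argument gives
\begin{equation}\label{test}
\frac d{dt}\int\rho\zeta=\int\big(\phi(\rho)\Delta\zeta+\rho V\cdot\nabla\zeta\big)\qquad\text{for }\zeta=1\text{ and }\zeta=\jx^p.
\end{equation}
In particular, $\rho(t)\in\calP$ for all $t$.

\begin{lemma}\label{L:entropy}
Let $\omega$ be continuous and positive on $(0,\infty)$. Let $G,P\in C([0,\infty))$ vanish at $0$ and satisfy
\[
G''(s)=ms^{m-3}\omega(s),\qquad P'(s)=ms^{m-2}\omega(s)\qquad(s>0),
\]
with $|G(s)|\le C\sqrt s$ for small $s$. Then for $0\le t\le T$,
\begin{equation}\label{entropy}
\int G(\rho(t))+\frac12\int_0^t\!\!\int\omega(\rho)|v|^2\le\int G(\rho_0)+I,
\end{equation}
where $I=\frac12\iint\omega(\rho)|V|^2$. If $\nabla\cdot V\ge-g$ with $g\ge0$, one may instead take $I=\iint P(\rho)g$.
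\end{lemma}

\begin{proof}
For $\delta>0$, let $G_\delta(s)=\int_0^sG'(\max\{\tau,\delta\})\,d\tau$. Multiply \eqref{reg} by $G_\delta'(\rho)-G'(\delta)$, which is Lipschitz and has bounded support. Using conservation of mass and $\phi'(s)\ge ms^{m-1}$, we obtain
\[
\frac d{dt}\int G_\delta(\rho)+\int_{\{\rho>\delta\}}\omega(\rho)|v|^2\le\int_{\{\rho>\delta\}}\omega(\rho)V\cdot v=-\int\big(P(\rho)-P(\delta)\big)_+\nabla\cdot V.
\]
Bound the right side either by $V\cdot v\le\frac12|V|^2+\frac12|v|^2$ or by $\int P(\rho)g$, and integrate in time. As $\delta\downarrow0$, the functions $G_\delta(\rho)$ decrease to the integrable function $G(\rho)$, so monotone convergence gives \eqref{entropy}.
\end{proof}

\begin{proposition}\label{P:apriori}
Under the respective hypotheses of Theorem~\ref{T:main}, a regular solution satisfies \eqref{energy}, \eqref{moment} and \eqref{full}. It also satisfies $\iint\rho^{b_0}\le C$ for $b_0:=m+q-1+2q/d$. The constants depend only on the quantities listed in that theorem, and not on $\varepsilon$.
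\end{proposition}

\begin{proof}
\emph{Step 1: energy.} Take
\begin{equation}\label{weight}
\omega(s)=\begin{cases}s,&0<s\le1,\\ s^{q-m+1},&s\ge1,\end{cases}
\end{equation}
and $G'(0)=0$. For $s\le1$ we have $G(s)=s^m/(m-1)$ and $P(s)=s^m\le s$. For $s\ge1$ we have $G''(s)=ms^{q-2}$, so $G(s)$ is comparable to $E(s)$ and $P(s)\le Cs^q$. Put
\[
X=1+\sup_t\int G(\rho)+\iint\omega(\rho)|v|^2.
\]
This is finite by \eqref{entropy}, as $\rho$ and $V$ are bounded. On $\{\rho>1\}$ we have $\rho^q\le CG(\rho)$ and
\begin{equation}\label{dissip}
\omega(\rho)|v|^2=(m/\beta)^2|\nabla\rho^\beta|^2,
\end{equation}
so Lemma~\ref{L:high} applies with $CX$ in place of $X$. Use it on $\{\rho>1\}$, and use Lemma~\ref{L:low} with $b=1$ on $\{\rho\le1\}$. This gives
\[
\iint\omega(\rho)|V|^2\le C\|V\|_{q_1,q_2}^2X^\gamma\quad\text{in case (A)},\qquad\iint P(\rho)g\le C\|g\|_{\tilde q_1,\tilde q_2}X^\gamma\quad\text{in case (B)}.
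\]
In both cases $\gamma<1$; in case (A) this is because $(q-m+1)_+<q$. Now \eqref{entropy} gives $X\le C+CX^\gamma$, so $X\le C$. This bounds the first two terms of \eqref{energy}.

\emph{Step 2: speed.} The pair $(\infty,\infty)$ is $(1,b_0)$-admissible, since $b_0d/q=d+2+\kappa$ and $b_0\nu\le1-4/d^2$. Lemma~\ref{L:high} with $W=1$ and conservation of mass give $\iint\rho^{b_0}\le C$. Next, for every vector $\xi$,
\begin{equation}\label{young}
|\xi|^p\rho\le\rho+\omega(\rho)|\xi|^2+\rho^{b_0}.
\end{equation}
If $\rho\le1$ or $q\ge m$, this follows from $\omega(\rho)\ge\rho$ and $|\xi|^p\le1+|\xi|^2$. Otherwise $\lambda:=\lambda_q<2$, and we use $|\xi|^p\le1+|\xi|^\lambda$. If $|\xi|^{2-\lambda}\ge\rho^{m-q}$, then $|\xi|^\lambda\rho\le\omega(\rho)|\xi|^2$. If not, then
\[
|\xi|^\lambda\rho\le\rho^{1+\lambda(m-q)/(2-\lambda)}=\rho^{b_0}.
\]
Taking $\xi=v$ in \eqref{young} gives $\iint|v|^p\rho\le C$. The bound $\iint|V|^p\rho\le C$ follows in case (A) by taking $\xi=V$, and in case (B) from Lemmas~\ref{L:high} and~\ref{L:low} with $(a,b)=(p,1)$. This completes \eqref{energy}.

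\emph{Step 3: moment.} For $\zeta=\jx^p$ and $p\le2$ we have $|\Delta\zeta|\le C$ and $|V\cdot\nabla\zeta|\le|V|^p+\zeta$. By \eqref{test},
\[
\frac d{dt}M_p(\rho)\le M_p(\rho)+C\int\big(\rho+\rho^m+|V|^p\rho\big).
\]
The last term has bounded time integral by Step 2, since $1<m<b_0$. Gr\"onwall's inequality and \eqref{logbound} give \eqref{moment}.

\emph{Step 4: low densities.} Apply Lemma~\ref{L:entropy} again, now with $\omega(s)=s^{q-m+1}$ for all $s>0$. Then $P(s)=\frac mqs^q$, and we take $G(s)=\frac m{q(q-1)}s^q$ if $q>1$ and $G(s)=ms\log s$ if $q=1$. Identity \eqref{dissip} now holds everywhere. The terms $\int G(\rho)$ are bounded in absolute value by Step 1, or by Step 3 if $q=1$. It remains to bound
\[
\iint|V|^2\rho^{q-m+1}\quad\text{in case (A)},\qquad\iint g\rho^q\quad\text{in case (B)}.
\]
Lemma~\ref{L:high} and Step 1 bound the parts over $\{\rho>1\}$. Lemma~\ref{L:low} bounds the parts over $\{\rho\le1\}$: in case (B) we have $b=q\ge1$, and in case (A) its hypothesis for $(a,b)=(2,q-m+1)$ is precisely \eqref{L}. This proves \eqref{full}. In case (B) with $q>1$, Steps 1 and 4 have not used the norm of $V$.
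\end{proof}

\section{Existence of regular solutions}\label{S:regular}

We need only the following special case of the classical theory of uniformly parabolic equations \cite[Chapter V, Theorem 8.1]{LSU}. \emph{Let $A\in C^\infty(\R)$ be bounded with all its derivatives, with $\inf A>0$, and let $V$ and $\rho_0$ be as in Definition~\ref{D:regular}. Then $\partial_t\rho=\nabla\cdot(A(\rho)\nabla\rho-V\rho)$, $\rho(\cdot,0)=\rho_0$, has a classical solution for which $\rho$, $\partial_t\rho$, $\nabla\rho$ and $\nabla^2\rho$ are bounded and H\"older continuous on $\R^d\times[0,T]$.}

\begin{proposition}\label{P:regular}
For all $\varepsilon$, $V$ and $\rho_0$ as in Definition~\ref{D:regular}, a regular solution exists.
\end{proposition}

\begin{proof}
Let $k=\|\nabla\cdot V\|_\infty$, and choose $A$ as above with $A=\phi'$ on $[0,\|\rho_0\|_\infty e^{kT}]$. The corresponding solution satisfies
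\[
\partial_t\rho=A(\rho)\Delta\rho+\big(A'(\rho)\nabla\rho-V\big)\cdot\nabla\rho-(\nabla\cdot V)\rho,
\]
which we regard as a linear equation with bounded coefficients. It has the subsolution $0$ and the supersolutions $\|\rho_0\|_\infty e^{kt}$ and $Ke^{Kt-\jx}$, for large $K$. By the comparison principle for bounded solutions, $\rho$ is nonnegative and lies below both supersolutions. Hence $A(\rho)=\phi'(\rho)$, and $\rho$ has the required decay. The strong maximum principle gives $\rho>0$ for $t>0$.
\end{proof}

\section{Existence of weak solutions}\label{S:weak}

\subsection{Proof of Theorem \ref{T:main}}

\emph{Step 1: approximation.} Extend $V$ and $g$ by zero for $t\notin(0,T)$, and let $V_n$ and $g_n$ be their standard space-time mollifications. They are bounded with all derivatives, their mixed norms do not exceed those of $V$ and $g$, and $V_n\to V$ a.e. In case (B), $\nabla\cdot V_n\ge-g_n$.

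Let $\eta_h$ be a standard mollifier in $x$, and put $\rho_{0,n}=c_n(\rho_0\mathbf 1_{B_n})*\eta_{1/n}$, where $c_n\to1$ normalizes the mass. Then $\rho_{0,n}\to\rho_0$ in $L^1$. For large $n$ we have $M_p(\rho_{0,n})\le CM_p(\rho_0)$ and, by Jensen's inequality, $\int E(\rho_{0,n})\le C\int E(\rho_0)$. Let $\rho_n$ be a regular solution for these data with $\varepsilon=1/n$, and write $\phi_n$ and $v_n$ accordingly. Proposition~\ref{P:apriori} holds uniformly in $n$. In particular,
\begin{equation}\label{flux}
\iint\big(|\nabla\rho_n^m|+\rho_n|V_n|+\phi_n(\rho_n)\big)\le C,
\end{equation}
because $|\nabla\rho_n^m|=\rho_n|v_n|\le\rho_n(1+|v_n|^p)$, and likewise for $V_n$.

\emph{Step 2: compactness.} Since $|s-s'|^m\le|s^m-s'^m|$ for $s,s'\ge0$,
\[
\iint|\rho_n(x+y,t)-\rho_n(x,t)|^m\le|y|\iint|\nabla\rho_n^m|\le C|y|.
\]
Hence $\|\rho_n*\eta_h-\rho_n\|_{L^m(Q_T)}^m\le Ch$ for all $n$. For fixed $h$, the functions $\rho_n*\eta_h$ and their spatial gradients are uniformly bounded, and \eqref{reg} gives
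\[
|\partial_t(\rho_n*\eta_h)|\le C_h\int\big(\phi_n(\rho_n)+\rho_n|V_n|\big)\,dx.
\]
By \eqref{flux}, the sequence $\rho_n*\eta_h$ is bounded in $L^\infty\cap W^{1,1}$ on each cylinder $B_R\times(0,T)$. By Rellich's theorem it is precompact in $L^m$ there. Therefore $(\rho_n)$ is totally bounded in $L^m(B_R\times(0,T))$. Along a subsequence, $\rho_n\to\rho$ a.e.\ and in $L^m(B_R\times(0,T))$ for every $R$.

\emph{Step 3: the limit equation.} Below, ``locally'' means on each such cylinder. The sequences $\rho_n^{1/p}V_n$ and $\rho_n^{1/p}v_n$ are bounded in $L^p(Q_T)$. The first converges a.e., and hence weakly, to $\rho^{1/p}V$. A subsequence of the second converges weakly to some $F$. Also $\rho_n^{1/p'}\to\rho^{1/p'}$ locally in $L^{p'}$, where $p'=p/(p-1)$. Thus, locally in $L^1$,
\[
\phi_n(\rho_n)\to\rho^m,\qquad\rho_nV_n\rightharpoonup\rho V,\qquad\nabla\rho_n^m\rightharpoonup\rho^{1/p'}F.
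\]
The first two limits give \eqref{weak}. The third gives $\nabla\rho^m=\rho^{1/p'}F$, so
\[
\iint\Big|\frac{\nabla\rho^m}\rho\Big|^p\rho\le\iint|F|^p\le C.
\]
Since $\beta<b_0$, we have $\rho_n^\beta\to\rho^\beta$ locally in $L^1$. So the bounds for $\nabla(\rho_n^\beta-1)_+$ and $\nabla\rho_n^\beta$ pass to the limit by weak lower semicontinuity. Fatou's lemma gives the bounds for $\iint|V|^p\rho$ and $\iint\rho^m$, and for $\int\rho$, $\int E(\rho)$ and $M_p(\rho)$ at a.e.\ time. In particular, $\rho$ is a weak solution.

\emph{Step 4: continuity in time.} Test \eqref{weak} with $\psi(t)\chi(x/R)$, where $\chi$ is a cut-off equal to $1$ near the origin, and let $R\to\infty$. As $\rho^m,\rho V\in L^1(Q_T)$, we find $\int\rho(t)=1$ for a.e.\ $t$. Lemma~\ref{L:AGS}, with $w=V-\nabla\rho^m/\rho$, gives a narrowly continuous representative, and \eqref{weak} shows that $\rho(0)=\rho_0$.

The functionals $M_p$ and $\int E(\cdot)$ are narrowly lower semicontinuous. For the second, which is set to $+\infty$ on measures without a density, this holds because $E$ is convex and superlinear. Their bounds therefore hold at every $t$, and \eqref{moment} follows from \eqref{logbound}. Finally, if $\rho_0\in\calP_p$, Lemma~\ref{L:AGS} gives $\rho\in AC(0,T;\calP_p)$ and
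\[
W_p(\rho(s),\rho(t))\le|t-s|^{(p-1)/p}\Big(\iint|w|^p\rho\Big)^{1/p}\le C|t-s|^{(p-1)/p}.\tag*{\qed}
\]

\subsection{Proof of Corollary \ref{C:HKK}}\label{SS:cor}

Only arithmetic remains. The third inequality in \eqref{adm} reads $\sigma\le1+\kappa$ for $(a,b)=(2,q-m+1)$, and $\sigma\le2+\kappa$ for $(a,b)=(1,q)$. For $(a,b)=(p,1)$ it follows from $\sigma\le1+\kappa$ and $p\le\lambda_q$. Whenever the third inequality holds, \eqref{identity} gives
\begin{equation}\label{imply}
1\preceq\frac a{q_2}+\frac b{2\beta}\quad\Longrightarrow\quad\frac a{q_1}+b\nu\preceq1,
\end{equation}
because $ad/q_1\le d+(2+\kappa)(1-a/q_2)-bd/q$. In particular, if $\sigma(q_1,q_2)\le1+\kappa$, then
\begin{align}
q_2\preceq\tfrac{m+q-1}{m-1}\ \text{ and }\ q\ge m-1\quad&\Longrightarrow\quad\tfrac2{q_1}+(q-m+1)\nu\preceq1,\label{imp1}\\
q_2\preceq\lambda_q\tfrac{m+q-1}{m+q-2}\quad&\Longrightarrow\quad\tfrac{\lambda_q}{q_1}+\nu\preceq1.\label{imp2}
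\end{align}

(a) By \eqref{imp1}, hypothesis (A) holds. If $q\ge m$, then \eqref{L} is trivial. If $\sigma(q_1,q_2)=1+\kappa$, then $q_2\ge2$ gives
\[
\frac2{q_1}\ge\frac{m-1}q=m-q+\frac{(q-1)(q-m+1)}q\ge m-q.
\]

(b) This is (B) with $g=0$.

(c) Take $g=|\nabla\cdot V|$. By \eqref{imply}, the pair $(\tilde q_1,\tilde q_2)$ is $(1,q)$-admissible. By Definition~\ref{D:classes}, $V\in\frS_{m,q}^{(q_1,\tilde q_2)}$. Moreover $\lambda_q/q_1+\nu\preceq1$. This follows from \eqref{imp1} if $q>m$, and from \eqref{imp2} if $q\le m$, since then $\lambda_q(m-1)\ge m+q-2$. So $(q_1,\tilde q_2)$ is $(p,1)$-admissible, and (B) holds. \qed

\medskip
It remains to justify Table~\ref{Tab}. The ranges of $q_2$ and $\tilde q_2$ in its first and third rows lie within those of (a) and (c), subject to Remark~\ref{R:scope}(iii). For the second row we check that (b) allows the required $p$. Note that $q_2\ge\frac{2+\kappa}{1+\kappa}\ge\lambda_1>1$ in every class $\frS_{m,q}^{(q_1,q_2)}$.
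\begin{itemize}
\item Theorem 2.4, and Theorem 2.13(i) for $q\le m$, assume $\lambda_q\le q_2\preceq\lambda_q\frac{m+q-1}{m+q-2}$. By \eqref{imp2}, $p=\lambda_q$ is allowed. For $q>m$, Theorem 2.13(i) assumes $2\le q_2\preceq\frac{2m-1}{m-1}$, and \eqref{imp1} allows $p=2$.
\item Theorem 2.11 asserts no speed estimate, so any $p>1$ suffices. Its upper bound for $q_2$ implies $1/q_2\ge\vartheta-q/(2\beta)$ with $\vartheta=\frac{d+1+\kappa}{d+2+\kappa}$. Hence $1/q_1\le\vartheta-q\nu<1-\nu$, and every $p$ close to $1$ is allowed.
\item The hypothesis of Theorem 2.13(ii) implies $1/q_1<\frac{1+d(m-1)}{md}$, which allows $p=\lambda_1$. That theorem obtains its exponent $\lambda_{q^*}$ by lowering $q$ and $q_2$ until part (i) applies. Any such $\lambda_{q^*}$ is allowed too, since $\nu$ is nonincreasing and $\lambda_q$ is nondecreasing in $q$.
\end{itemize}

\appendix
\section{Proof of Theorem \ref{T:sharp}}\label{S:example}

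The examples are steady states which oscillate at low density. We first show that a steady state is the only weak solution starting from it. The argument combines the $H^{-1}$ method for uniqueness \cite{BC} with a duality estimate of the kind used in \cite{PS}.

\begin{lemma}\label{L:steady}
Let $0\le\Phi\in C_c^\infty(\R^d)$, $\rho_0=\Phi^{1/(m-1)}$ and $V=\frac m{m-1}\nabla\Phi$. Then $\rho\equiv\rho_0$ is the only weak solution of \eqref{PME}.
\end{lemma}

\begin{proof}
It is a solution because $\nabla\rho_0^m=V\rho_0$. Let $\rho$ be any weak solution, and put $z=\rho-\rho_0$ and $f=\rho^m-\rho_0^m$. A subscript $\delta$ denotes mollification in $x$, and constants are independent of $\delta$. Let $\Pi$ be the orthogonal projection of $L^2(\R^d;\R^d)$ onto gradient fields. Since $f,Vz\in L^1(Q_T)$, the field
\[
U(t)=\int_0^t\big(\nabla f_\delta-\Pi(Vz)_\delta\big)\,d\tau
\]
is absolutely continuous in $L^2$. By \eqref{weak}, $\nabla\cdot U=z_\delta$. Hence
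\begin{equation}\label{Hminus}
\frac12\|U(t)\|_2^2+\int_0^t\!\!\int f_\delta z_\delta=-\int_0^t\!\!\int(Vz)_\delta\cdot U.
\end{equation}
Jensen's inequality and the boundedness of $\rho_0$ give $f_\delta z_\delta\ge\rho_\delta^{m+1}-C((\rho^m)_\delta+\rho_\delta)$. As $V$ is bounded and $m+1>2$, we also have $\int|(Vz)_\delta|^2\le\frac12\int\rho_\delta^{m+1}+C$. So \eqref{Hminus} and Gr\"onwall's inequality bound $\sup_t\|U\|_2$ and $\iint\rho_\delta^{m+1}$. Thus $\rho\in L^{m+1}(Q_T)$.

It follows that $f_\delta z_\delta\to fz\ge0$ in $L^1(Q_T)$ and $(Vz)_\delta-Vz_\delta\to0$ in $L^2(Q_T)$. Since $U$ is a gradient field with $\|\nabla U\|_2=\|z_\delta\|_2<\infty$, integration by parts gives
\[
-\int z_\delta V\cdot U=\int\Big(\sum_{i,j}U_iU_j\,\partial_iV_j-\frac12|U|^2\nabla\cdot V\Big)\le C\|U\|_2^2.
\]
Now \eqref{Hminus} yields $\|U(t)\|_2^2\le o(1)+C\int_0^t\|U\|_2^2$ as $\delta\to0$, uniformly in $t$. Hence $U\to0$, and $z=0$.
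\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$, and fix a small $c_0\in(0,1)$. For $1\le j\le N$ set
\[
L_j=2^j,\qquad A_j=NL_j^d,\qquad h_j=c_0A_j^{-1}L_j^{-p},\qquad\ell_j=h_j^{m-1}A_j^{1/q_1}.
\]
Then $\ell_j\le1$, because $h_j\le A_j^{-1}$ and $1/q_1<m-q\le m-1$. Define
\[
\Phi(x)=c_N\chi(x)+\sum_{j=1}^Nh_j^{m-1}\,\chi\Big(\frac x{L_j}-3e_1\Big)\Big(2+\sin\frac{x_1}{\ell_j}\Big),
\]
and let $\rho_{0,N}$ and $V_N$ be given by Lemma~\ref{L:steady}. The terms of $\Phi$ have disjoint supports. The $j$-th term contributes at most $Cc_0/N$ to the mass and to $M_p$. So for small $c_0$ we can choose $c_N$, bounded in $N$, such that $\rho_{0,N}\in\calP$. Then $\|\rho_{0,N}\|_\infty$ and $M_p(\rho_{0,N})$ are bounded. On the support of the $j$-th term, $|V_N|\le Ch_j^{m-1}/\ell_j=CA_j^{-1/q_1}$. Since $\sum_jL_j^d/A_j=1$, the norm $\|V_N\|_{q_1}$ is bounded.

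On the ball of radius $L_j/2$ about $3L_je_1$,
\[
|\nabla\rho_{0,N}^\beta|^2=c\,\rho_{0,N}^{\,q-m+1}|\nabla\Phi|^2\ge c\,h_j^{q-m+1}A_j^{-2/q_1}\cos^2(x_1/\ell_j).
\]
The radius is at least $\ell_j$, so the mean of $\cos^2(x_1/\ell_j)$ over the ball is bounded below. Using both inequalities in \eqref{notL}, we conclude that
\[
\int|\nabla\rho_{0,N}^\beta|^2\ge c\,N^{m-q-1-2/q_1}\sum_{j=1}^NL_j^{\,d(1-2/q_1)-(d+p)(q-m+1)}\ge c\,N^{m-q-2/q_1}\to\infty.
\]
By Lemma~\ref{L:steady}, $\rho_N\equiv\rho_{0,N}$ is the only weak solution.
\end{proof}

\end{document}
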